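\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Inverse problems with Lipschitz nonlinearities]{Inverse problems for semilinear elliptic equations with Lipschitz nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Cauchy data of the equation $\Delta u+a(x,u)=0$ determine the nonlinearity on the reachable set exactly up to one gauge for each connected component of the set of solutions. The nonlinearity is locally Lipschitz in $u$ and $L^r$ in $x$, with $r>n/2$. For $n\geq3$ and polynomial growth we also allow $r=n/2$. Examples show that the range of $r$ is optimal, that H\"older continuity in $u$ is not enough, and that different components may require different gauges. These results extend a local theorem of Johansson, Nurminen and Salo.
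\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

We study the recovery of the function $a(x,t)$ from the Cauchy data of solutions of
\begin{equation}\label{eq_main}
\Delta u+a(x,u)=0\text{ in $\Om$}.
\end{equation}
Here $\Om\subseteq\mR^n$, $n\geq2$, is a bounded connected open set with smooth boundary, and $a$ and $u$ are real valued. At best one can recover $a$ in the \emph{reachable set} $E_a$, the union of the graphs of all solutions, and this set may be smaller than $\Om\times\mR$ \cite{IS,FKO}. Moreover, the data do not change if $a$ is replaced by
\[
(T_\varphi a)(x,t)=\Delta\varphi(x)+a(x,t+\varphi(x)),
\]
where the gauge $\varphi$ has zero Cauchy data \cite{Sun}.

Under conditions such as $\p_ta\leq0$, which make the Dirichlet problem well-posed, Isakov's first order linearization method \cite{Isakov} shows that these are the only obstructions \cite{IS,IN,Sun}. Higher order linearization \cite{FO,LLLS} needs no sign condition, but it yields the Taylor coefficients of $a$ along one solution rather than the values of $a$ in an open set.

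The work closest to ours is that of Johansson, Nurminen and Salo \cite{JNS1,JNS2}. Without any well-posedness assumption, they determine $a$ up to gauge in a thin strip around the graph of a given solution. The result of \cite{JNS2} applies to $a\in L^r(\Om,C^{1,\alpha}(\mR))$ with $r>n/2$ and $r\geq2$, and it assumes an a priori bound for the solutions that realize the data. That paper points out that the endpoint $r=n/2$ is not covered, and suggests that $a$ should be determined in the whole reachable set. In this article we address both points. We also remove the a priori bound, the condition $r\geq2$ and the differentiability of $a$.

Let $a(x,t)$ be measurable in $x$ and locally Lipschitz in $t$, and let $L_a(x,M)$ be the Lipschitz constant of $a(x,\,\cdot\,)$ on $[-M,M]$. We fix exponents $r$ and $p$ as in one of the two cases below. We call $a$ \emph{admissible} if $a(\,\cdot\,,0)\in L^p(\Om)$ and $L_a$ satisfies the condition stated in that case.
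\begin{itemize}
\item[(A)] $\frac n2<r<\infty$ and $p=r$. The condition is that $L_a(\,\cdot\,,M)\in L^r(\Om)$ for every $M$.
\item[(B)] $n\geq3$, $r=\frac n2$ and $\frac{2n}{n+2}\leq p<\frac n2$. The condition is that $L_a(x,M)\leq m(x)+CM^\mu$ for some $m\in L^{n/2}(\Om)$, $C>0$ and $0<\mu<\frac{2p}{n-2p}$.
\end{itemize}
In case (B), any polynomial growth is covered by taking $p$ close to $n/2$. A growth condition appears there because one has to use unbounded solutions at the endpoint, see Remark \ref{rem_bounded}. We write $\cM_a$ for the set of solutions $u\in W^{2,p}(\Om)$ of \eqref{eq_main}, with the norm topology, and $\gamma u=(u|_{\p\Om},\p_\nu u|_{\p\Om})$. The full and local Cauchy data sets are
\[
C_a=\gamma(\cM_a),\qquad C_a^{w,\delta}=\{\gamma u\,:\,u\in\cM_a,\ \norm{u-w}_{W^{2,p}(\Om)}\leq\delta\}.
\]

We start with the local result.

\begin{Theorem}\label{thm_local}
Let $a_1,a_2$ be admissible, let $w\in\cM_{a_1}$, and assume that $C_{a_1}^{w,\delta}\subseteq C_{a_2}$ for some $\delta>0$. Then there are $\varphi\in W^{2,p}_0(\Om)$ and a positive measurable function $\eps$ such that
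\[
a_1(x,w(x)+\lambda)=(T_\varphi a_2)(x,w(x)+\lambda)\quad\text{for a.e.\ $x\in\Om$ and all $|\lambda|<\eps(x)$.}
\]
In case (A) one can take $\eps$ to be constant. If also $w\in\cM_{a_2}$, then $\varphi=0$.
\end{Theorem}

Case (A) contains \cite[Theorems 1.1 and 1.2]{JNS2}, where the hypothesis on the data is $C_{a_1}^{w,\delta}\subseteq C_{a_2}^{0,C}$.

Theorem \ref{thm_local} follows from an exact description of the information in the data. Let $U\subseteq\cM_a$ be nonempty, connected and relatively open, let $(u_j)$ be a dense sequence in $U$, and put
\[
t_U^-=\inf_ju_j,\qquad t_U^+=\sup_ju_j,\qquad E(U)=\{(x,t)\in\Om\times\mR\,:\,t_U^-(x)<t<t_U^+(x)\}.
\]
Every $u\in U$ satisfies $t_U^-\leq u\leq t_U^+$ a.e., so up to null sets $t_U^\pm$ do not depend on the sequence. The set $E(U)$ is the set reached by $U$. Indeed, Proposition \ref{prop_reach} shows that $(x,u(x))\in E(U)$ for a.e.\ $x$ whenever $u\in U$, and that in case (A) the set $E(U)$ is precisely the union of these graphs. We say that two nonlinearities agree in a set $E$ if, for a.e.\ $x$, they agree for all $t$ with $(x,t)\in E$.

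\begin{Theorem}\label{thm_main}
Let $a_1,a_2$ be admissible and let $U\subseteq\cM_{a_1}$ be nonempty, connected and relatively open. Then
\[
\gamma(U)\subseteq C_{a_2}\quad\Longleftrightarrow\quad a_1=T_\varphi a_2\text{ in $E(U)$ for some $\varphi\in W^{2,p}_0(\Om)$},
\]
and $\varphi$ is unique. The connected components of $\cM_{a_1}$ are relatively open. Hence $C_{a_1}\subseteq C_{a_2}$ if and only if each component $U$ has a gauge $\varphi_U$ with $a_1=T_{\varphi_U}a_2$ in $E(U)$.
\end{Theorem}

When $\cM_{a_1}$ is connected, for example when the Dirichlet problem for $a_1$ is well-posed for all data, one gauge works in the whole reachable set. We will see that a global Lipschitz bound also implies connectedness. This gives the following theorem, whose predecessors in \cite{IS,IN} require well-posedness.

\begin{Theorem}\label{thm_global}
Let $a_1,a_2$ be admissible, and assume that $L_{a_1}(x,M)\leq m(x)$ for all $M$, where $m\in L^r(\Om)$. If $C_{a_1}\subseteq C_{a_2}$, then $a_1=T_\varphi a_2$ in $\Om\times\mR$ for some $\varphi\in W^{2,p}_0(\Om)$.
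\end{Theorem}

For general nonlinearities, however, uniqueness up to gauge in the reachable set is false. This already happens for smooth nonlinearities that are barely superlinear.

\begin{Theorem}\label{thm_counter}
Consider case (A). For every $\Om$ there are $a_1,a_2\in C^\infty(\ol\Om\times\mR)$ with $a_j(x,0)=0$ and $|\p_ta_j|\leq C\log^3(e+|t|)$ such that $C_{a_1}=C_{a_2}$, but no $\varphi\in W^{2,p}_0(\Om)$ satisfies $a_1=T_\varphi a_2$ in $E_{a_1}$. Moreover, $a_1\neq a_2$ in a nonempty open subset of $E_{a_1}\cap E_{a_2}$.
\end{Theorem}

Finally, the regularity assumptions in Theorem \ref{thm_local} are sharp on the H\"older and Lebesgue scales.

\begin{Theorem}\label{thm_sharp}
The following statements hold for every $\Om$.
\begin{enumerate}
\item[(a)] Let $p=r>n/2$. There are $a_1,a_2$ with $a_j(x,0)=0$, smooth in $x$ and locally H\"older continuous in $t$ of every order $\alpha<1$, such that $C_{a_1}=C_{a_2}$ but the conclusion of Theorem \ref{thm_local} fails for $w=0$.
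\item[(b)] Let $n\geq3$ and $1\leq r<n/2$, or let $n=2$ and $r=1$. There are $q_1\neq q_2$ in $L^r(\Om)$ such that the equations $\Delta u+q_ju=0$ have the same distributional solutions in $H^1(\Om)$.
\item[(c)] In case (B), the function $\eps$ in Theorem \ref{thm_local} cannot in general be chosen constant.
\end{enumerate}
\end{Theorem}

Part (b) concerns Cauchy data sets only, and we do not claim that these potentials have Dirichlet-to-Neumann maps. We also do not determine the sharp powers of the logarithm in Theorem \ref{thm_counter} or in the example behind part (a).

\subsection*{Methods}

As in \cite{Sun,JNS1,JNS2}, we linearize, apply uniqueness for the linear problem, and deduce that the difference of two solutions with equal Cauchy data does not depend on the data. The linear results that we quote are those of \cite{Nachman92,DKS} for $n\geq3$ and of \cite{BTW} for $n=2$, $r>4/3$. For $n=2$ and $1<r\leq4/3$ we rely on the recent independent preprints of C\^arstea and Wang \cite{CW} and Feizmohammadi \cite{Fei}.

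The solution maps of \cite{JNS2} come from the implicit function theorem, which is not available for Lipschitz nonlinearities. We use instead a right inverse $G$ of the Laplacian built from Faddeev's Green function at a large complex frequency. The map $u\mapsto u+G(a(x,u))$ is then bi-Lipschitz on any prescribed ball, and it takes solutions to harmonic functions. The harmonic function depends only on the Cauchy data of the solution, in analogy with the boundary integral equation in \cite{Nachman88}. Thus both equations are parametrized by the same variable, and no second solution map has to be constructed. Exponential weights have been used before to absorb Lipschitz nonlinearities, for example in the numerical method of \cite{Nguyen}.

Although the solution map is only Lipschitz, unique continuation from sets of positive measure shows that the equation can be linearized at almost every point of every line segment. This makes the gauge locally constant wherever it is locally bounded. A Baire category argument then shows that it is locally bounded everywhere. The reachable set is studied with complex geometrical optics solutions and with a fixed point argument on the potential, of a kind familiar from control theory \cite{FPZ}. For Theorem \ref{thm_counter} we surround a region with several equilibria by an absorbing layer, so that boundary data cannot steer one equilibrium to another.

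Section \ref{sec_linear} collects facts on linear equations, and Section \ref{sec_map} constructs the solution map. Theorems \ref{thm_local}--\ref{thm_global} are proved in Section \ref{sec_inverse}, using a result on reachable sets that is postponed to Section \ref{sec_reach}. The counterexamples are in Section \ref{sec_counter}.

\section{Linear equations}\label{sec_linear}

Let $r$ and $p$ be as in (A) or (B). We write
\[
X=W^{2,p}(\Om),\qquad X_0=W^{2,p}_0(\Om)=\ker\gamma,\qquad V_q=\{v\in X\,:\,\Delta v+qv=0\},
\]
so that $V_0$ consists of harmonic functions. In both cases the Sobolev and H\"older inequalities give $X\subseteq H^1(\Om)$ and
\begin{equation}\label{eq_product}
\norm{qv}_{L^p}\leq C\norm q_{L^r}\norm v_X.
\end{equation}
In case (A), $X$ embeds compactly in $C(\ol\Om)$. We call a set $\cQ\subseteq L^r(\Om)$ \emph{equi-integrable} if
\[
\omega(N):=\sup_{q\in\cQ}\norm{q1_{\{|q|>N\}}}_{L^r}\to0\quad\text{as }N\to\infty.
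\]
Such a set is bounded in $L^r(\Om)$.

For $\tau\geq1$ let $\zeta=\tau(e_1+ie_2)$, and let $g_\zeta$ be Faddeev's fundamental solution of $\Delta+2\zeta\cdot\nabla$, the inverse Fourier transform of $(-|\xi|^2+2i\zeta\cdot\xi)^{-1}$. Functions on $\Om$ are extended by zero. If $n\geq3$, the estimates of \cite{SU} and \cite{KRS} state that
\begin{equation}\label{eq_faddeev3}
\norm{g_\zeta*f}_{L^2(\Om)}\leq\frac C\tau\norm f_{L^2(\Om)},\qquad\norm{g_\zeta*f}_{L^{\frac{2n}{n-2}}(\Om)}\leq C\norm f_{L^{\frac{2n}{n+2}}(\Om)}.
\end{equation}
If $n=2$, then by \cite[Lemmas 1.2 and 1.3]{Nachman96} convolution with $g_\zeta$ maps $L^\rho$ to $W^{s,2\rho/(2-\rho)}$ with norm $O(\tau^{s-1})$, for $1<\rho<2$ and $0\leq s\leq1$. By Sobolev embedding there is thus $\alpha=\alpha(r)>0$ with
\begin{equation}\label{eq_faddeev2}
\norm{g_\zeta*f}_{L^\infty(\Om)}\leq C\tau^{-\alpha}\norm f_{L^r(\Om)}.
\end{equation}
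These constants are independent of $\tau$. For real $f$ we define
\[
Gf=G_\tau f=\mathrm{Re}\big(e^{\zeta\cdot x}\,g_\zeta*(e^{-\zeta\cdot x}f)\big)\big|_\Om.
\]
This is convolution with $\mathrm{Re}(e^{\zeta\cdot x}g_\zeta)$, which is a fundamental solution of $\Delta$ and so differs from the Newtonian kernel by a harmonic function. Hence $G:L^p(\Om)\to X$ is bounded, with norm depending on $\tau$, and
\begin{equation}\label{eq_G}
\Delta Gf=f\quad\text{for }f\in L^p(\Om),\qquad G\Delta\varphi=\varphi\quad\text{for }\varphi\in X_0.
\end{equation}

The next result is the usual construction of complex geometrical optics solutions, made uniform in the potential.

\begin{Proposition}\label{prop_linear}
Let $\cQ\subseteq L^r(\Om)$ be equi-integrable. There is $\tau_0$ such that for $\tau\geq\tau_0$ and $q\in\cQ$ the operator $v\mapsto v+G(qv)$ has an inverse $R_q$ on $X$. This inverse maps $V_0$ onto $V_q$, and $\sup_{q\in\cQ}\norm{R_q}_{X\to X}<\infty$ for each such $\tau$. Moreover, the harmonic function $k_\tau=e^{\tau x_1}\cos(\tau x_2)$ satisfies
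\begin{equation}\label{eq_cgo}
\sup_{q\in\cQ}\norm{e^{-\tau x_1}R_qk_\tau-\cos(\tau x_2)}_{L^2(\Om)}\to0\quad\text{as }\tau\to\infty.
\end{equation}
\end{Proposition}

We first record a refinement of \eqref{eq_product}.

\begin{Lemma}\label{lem_compact}
If $\cQ$ is equi-integrable and $\eps>0$, there is $C_\eps$ such that
\[
\norm{qv}_{L^p}\leq\eps\norm v_X+C_\eps\norm v_{L^1},\qquad q\in\cQ,\ v\in X.
\]
\end{Lemma}
\begin{proof}
By \eqref{eq_product} we have $\norm{qv}_{L^p}\leq C\omega(N)\norm v_X+N\norm v_{L^p}$. Fix $N$ with $C\omega(N)\leq\eps/2$. Since $X$ embeds compactly in $L^p$, Ehrling's lemma gives $N\norm v_{L^p}\leq\frac\eps2\norm v_X+C_\eps\norm v_{L^1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_linear}]
Write $[v]_\rho=\norm{e^{-\tau x_1}v}_{L^\rho(\Om)}$. Let $\sigma=\frac{2n}{n-2}$ if $n\geq3$ and $\sigma=\infty$ if $n=2$, so that $X\subseteq L^\sigma(\Om)$. We claim that for large $\tau$ and all $q\in\cQ$, $v\in X$,
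\begin{equation}\label{eq_two}
[G(qv)]_\sigma\leq\tfrac14[v]_\sigma+C_1[v]_2,\qquad[G(qv)]_2\leq\eta(\tau)[v]_\sigma,
\end{equation}
where $C_1$ is independent of $\tau$ and $\eta(\tau)\to0$ as $\tau\to\infty$. For $n=2$ this follows from \eqref{eq_faddeev2}. For $n\geq3$, split $q=q'+q''$ with $|q'|\leq N$ and $\norm{q''}_{L^r}\leq\omega(N)$. By \eqref{eq_faddeev3} and H\"older's inequality,
\begin{gather*}
[G(q''v)]_2\leq C[G(q''v)]_\sigma\leq C\omega(N)[v]_\sigma,\\
[G(q'v)]_\sigma\leq CN[v]_2,\qquad[G(q'v)]_2\leq CN\tau^{-1}[v]_\sigma.
\end{gather*}
A fixed large $N$ gives the first estimate in \eqref{eq_two}, and $N=\tau^{1/2}$ gives the second.

Now let $v\in X$ and $f=v+G(qv)$. Then \eqref{eq_two} gives
\[
[v]_\sigma\leq[f]_\sigma+\tfrac14[v]_\sigma+C_1\big([f]_2+\eta(\tau)[v]_\sigma\big).
\]
Once $C_1\eta(\tau)\leq1/4$, it follows that
\begin{equation}\label{eq_weighted}
[v]_\sigma\leq C[f]_\sigma,\qquad[v-f]_2\leq C\eta(\tau)[f]_\sigma,
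\end{equation}
with $C$ independent of $\tau$ and $q$. Fix such a $\tau$. Lemma \ref{lem_compact} and \eqref{eq_weighted} yield
\[
\norm v_X\leq\norm f_X+\tfrac12\norm v_X+C_\tau\norm v_{L^1}\leq\tfrac12\norm v_X+C_\tau'\norm f_X.
\]
Lemma \ref{lem_compact} also shows that $v\mapsto G(qv)$ is compact on $X$. By the Fredholm alternative $R_q$ exists, and its norm is at most $2C_\tau'$. Since $\Delta f=\Delta v+qv$, we have $R_q(V_0)=V_q$. Finally, \eqref{eq_cgo} follows from \eqref{eq_weighted} with $f=k_\tau$.
\end{proof}

We close the section by putting two known results in the form that we need.

\begin{Lemma}\label{lem_zero}
Let $D\subseteq\mR^n$ be open and connected, let $q\in L^r_{\mathrm{loc}}(D)$, and let $v\in W^{2,p}_{\mathrm{loc}}(D)$ solve $\Delta v+qv=0$. Then either $v\equiv0$, or $v\neq0$ a.e.
\end{Lemma}
\begin{proof}
For $n\geq3$, a solution that vanishes on a set of positive measure has a zero of infinite order \cite{FG}, and hence vanishes identically \cite{JK}. Both results hold for $q\in L^{n/2}_{\mathrm{loc}}$.

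For $n=2$, each point lies in a small disc on which there is a solution $h\in W^{2,r}$ with $\inf h>0$ \cite[Lemma 6.2]{JNS2}. There $g=v/h$ solves $\Delta g+2h^{-1}\nabla h\cdot\nabla g=0$. Thus $|\bar\p(\p g)|\leq C|\nabla h||\p g|$, where $\nabla h\in L^\rho$ for some $\rho>2$. By the similarity principle \cite{Vekua}, $\p g$ is a holomorphic function times a nonvanishing continuous function. So either $g$ is constant or $\nabla g\neq0$ a.e. Since $\nabla g=0$ a.e.\ on $\{g=0\}$, the stated alternative holds in the disc, and by connectedness it holds in $D$.
\end{proof}

\begin{Lemma}\label{lem_calderon}
If $q_1,q_2\in L^r(\Om)$ and $\gamma(V_{q_1})\subseteq\gamma(V_{q_2})$, then $q_1=q_2$.
\end{Lemma}
\begin{proof}
We use the following theorem: on a ball $B$, two potentials in $L^r(B)$ for which $0$ is not a Dirichlet eigenvalue are equal if their Dirichlet-to-Neumann maps are equal. For $n\geq3$ and $r\geq n/2$ see \cite{Nachman92} or \cite[Theorem 1.1]{DKS}. For $n=2$ see \cite{BTW} when $r>4/3$, and \cite[Theorem 1.1]{CW} or \cite[Theorem 1.1]{Fei} when $r>1$.

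Extend $q_j$ by zero. By unique continuation, each Dirichlet eigenvalue of $-\Delta-q_j$ on $B(0,\rho)$ is strictly decreasing in $\rho$ (see \cite{Leis}). Thus $0$ is an eigenvalue for at most countably many $\rho$, and there is a ball $B\supseteq\ol\Om$ on which it is an eigenvalue for neither potential. Let $v\in H^1(B)$ solve $\Delta v+q_1v=0$. Then $v$ is locally bounded in case (A), and it is in $L^\rho_{\mathrm{loc}}$ for all $\rho<\infty$ in case (B) \cite{BK}. In both cases $v\in W^{2,p}_{\mathrm{loc}}(B)$. By hypothesis there is $\varphi\in X_0$ with $v|_\Om+\varphi\in V_{q_2}$. After extending $\varphi$ by zero, $v+\varphi$ solves the equation for $q_2$ in $B$ and equals $v$ near $\p B$. So the two Dirichlet-to-Neumann maps on $B$ agree.
\end{proof}

\section{A common solution map}\label{sec_map}

Let $a$ be admissible, and let $\cB_R$ be the open ball of radius $R$ around $0$ in $X$. For $u,v\in X$ we have
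\[
a(x,u)-a(x,v)=q_{u,v}(u-v),
\]
where $q_{u,v}$ is the difference quotient, defined to be $0$ on $\{u=v\}$. If $u,v\in\cB_R$, then $q_{u,v}$ lies in the set
\[
\cQ_{a,R}=\{q\,:\,|q|\leq L_a(x,1+|u|+|v|)\text{ a.e.\ for some }u,v\in\cB_R\}.
\]
This set is equi-integrable. In case (A) it is dominated by one $L^r$ function. In case (B) we use that $(1+|u|+|v|)^\mu$ is bounded in $L^\rho$ with $\rho=\frac{np}{\mu(n-2p)}>\frac n2$. Lemma \ref{lem_compact} therefore gives, for every $\eps>0$,
\begin{equation}\label{eq_nemytskii}
\norm{a(x,u)-a(x,v)}_{L^p}\leq\eps\norm{u-v}_X+C_{\eps,R}\norm{u-v}_{L^1},\qquad u,v\in\cB_R.
\end{equation}
So $u\mapsto a(x,u)$ is a map $X\to L^p(\Om)$ that is Lipschitz on bounded sets and takes weakly convergent sequences to norm convergent ones. In particular, $\cM_a$ is weakly sequentially closed in $X$.

\begin{Proposition}\label{prop_map}
Let $R>0$ and $\tau\geq\tau_0$, where $\tau_0$ is given by Proposition \ref{prop_linear} for $\cQ_{a,R}$. Then
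\[
F_a(u)=u+G(a(x,u))
\]
is a bi-Lipschitz map from $\cB_R$ onto an open subset of $X$. Its inverse $S_a$ maps $V_0\cap F_a(\cB_R)$ onto $\cM_a\cap\cB_R$. If $\tilde a$ is also admissible and the same $\tau$ is used for both, then
\begin{equation}\label{eq_same}
u\in\cM_a,\quad\tilde u\in\cM_{\tilde a},\quad\gamma u=\gamma\tilde u\quad\implies\quad F_a(u)=F_{\tilde a}(\tilde u).
\end{equation}
If $L_a(x,M)\leq m(x)$ for all $M$ with $m\in L^r(\Om)$, one may take $R=\infty$, and then $F_a(X)=X$.
\end{Proposition}
\begin{proof}
The map $F_a$ is Lipschitz on $\cB_R$ by \eqref{eq_nemytskii}. For $u,v\in\cB_R$ and $q=q_{u,v}$ we have
\begin{equation}\label{eq_difference}
u-v=R_q(F_a(u)-F_a(v)),
\end{equation}
so $F_a$ is bi-Lipschitz by Proposition \ref{prop_linear}. The map $F_a-\Id$ is continuous and takes bounded sets to relatively compact sets. Schauder's invariance of domain theorem \cite{GD} states that an injective map with this property is open. Since $\Delta F_a(u)=\Delta u+a(x,u)$, the function $u$ is a solution exactly when $F_a(u)\in V_0$. For solutions we have $F_a(u)=u-G\Delta u$, and so \eqref{eq_same} follows from \eqref{eq_G}.

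Under the global bound, the same argument applies with $\cQ=\{q:|q|\leq m\}$ and $\cB_\infty=X$. The range of $F_a$ is then both open and complete, so it is all of $X$.
\end{proof}

Proposition \ref{prop_map} has two consequences that will be used repeatedly. First, taking $\tilde a=a$ and $R$ large in \eqref{eq_same} shows that \emph{$\gamma$ is injective on $\cM_a$}. Second, each point of $\cM_a$ has arbitrarily small neighborhoods in $\cM_a$ that are bi-Lipschitz images of balls in $V_0$. Hence the components of a relatively open subset of $\cM_a$ are relatively open, and any two points of one component are joined in it by a Lipschitz path.

Since $X$ is reflexive, a Lipschitz path $[0,1]\ni s\mapsto u_s\in X$ is differentiable a.e.\ and is the integral of its derivative $\dot u_s$. We regard $\dot u$ as an element of $L^1([0,1]\times\Om)$ and use the representatives
\begin{equation}\label{eq_rep}
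u_s(x)=u_0(x)+\int_0^s\dot u_{s'}(x)\,ds'.
\end{equation}
They are jointly measurable, and they are absolutely continuous in $s$ for a.e.\ $x$.

The next lemma is our substitute for the differentiability of $S_a$. With $R$ and $\tau$ fixed, we call $h\in V_0\cap F_a(\cB_R)$ \emph{regular} for $a$ if $a(x,\,\cdot\,)$ is differentiable at $S_a(h)(x)$ for a.e.\ $x$.

\begin{Lemma}\label{lem_regular}
Let $R$ and $\tau$ be as in Proposition \ref{prop_map}.
\begin{enumerate}
\item[(i)] If $h$ is regular and $q=\p_ta(x,S_a(h))$, then for every $k\in V_0$ one has $S_a(h+sk)=S_a(h)+sR_qk+o(s)$ in $X$ as $s\to0$.
\item[(ii)] If $k\neq0$ and $h+sk\in V_0\cap F_a(\cB_R)$ for $0\leq s\leq1$, then $h+sk$ is regular for a.e.\ $s\in[0,1]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $u=S_a(h)$. We have $q\in\cQ_{a,R}$, so $v=R_qk$ is defined. As $s\to0$, the quotients $s^{-1}(a(x,u+sv)-a(x,u))$ converge a.e.\ to $qv$. They are dominated by $L_a(x,1+|u|+|v|)|v|\in L^p(\Om)$, so they also converge in $L^p$. Hence $F_a(u+sv)=h+sk+o(s)$, and it remains to apply the Lipschitz map $S_a$.

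(ii) The path $u_s=S_a(h+sk)$ is bi-Lipschitz, so $\dot u_s\neq0$ in $X$ whenever this derivative exists. Fix such an $s$. The quotients $(u_{s'}-u_s)/(s'-s)$ solve linear equations with potentials $q_{u_{s'},u_s}$, and they converge to $\dot u_s$ in $X$ as $s'\to s$. Along a sequence the potentials converge weakly to some $q\in L^r(\Om)$, and then $\dot u_s\in V_q$. By Lemma \ref{lem_zero} and Fubini's theorem,
\begin{equation}\label{eq_moving}
\dot u_s(x)\neq0\quad\text{for a.e.\ }(s,x).
\end{equation}

Let $Z_x\subseteq\mR$ be the set where $a(x,\,\cdot\,)$ is not differentiable, which is a null set. The set $A=\{(s,x):u_s(x)\in Z_x\}$ is measurable, since differentiability can be tested with rational increments. The derivative of an absolutely continuous function vanishes a.e.\ on the preimage of a null set \cite{SV}. Applying this to $s\mapsto u_s(x)$ for a.e.\ $x$, we find that $\dot u_s(x)=0$ a.e.\ on $A$. By \eqref{eq_moving} the set $A$ has measure zero, and (ii) follows from Fubini's theorem.
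\end{proof}

\section{Inverse problem}\label{sec_inverse}

In this section $a_1,a_2$ are admissible and $U\subseteq\cM_{a_1}$ is nonempty, connected and relatively open. Suppose that $\gamma(U)\subseteq C_{a_2}$. Since $\gamma$ is injective on $\cM_{a_2}$, each $u\in U$ determines a unique $\varphi_u\in X_0$ with $u+\varphi_u\in\cM_{a_2}$. The main step is the following.

\begin{Proposition}\label{prop_constant}
If $\gamma(U)\subseteq C_{a_2}$, then $\varphi_u$ is the same for all $u\in U$.
\end{Proposition}

We first prove a local version under an a priori bound.

\begin{Lemma}\label{lem_bounded}
If $u\mapsto\norm{\varphi_u}_X$ is bounded near $w\in U$, then $\varphi_u$ is constant near $w$.
\end{Lemma}
\begin{proof}
Choose an open neighborhood $U'\subseteq U$ of $w$ and $R>0$ such that $u$ and $u+\varphi_u$ lie in $\cB_R$ for $u\in U'$. Fix $\tau$ so that Proposition \ref{prop_map} applies to both $a_1$ and $a_2$. Let $D\subseteq F_{a_1}(U')$ be an open ball in $V_0$ centered at $F_{a_1}(w)$. If $h\in D$ and $u=S_{a_1}(h)$, then $F_{a_2}(u+\varphi_u)=h$ by \eqref{eq_same}. Thus $S_{a_2}$ is defined on $D$, and
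\[
\Phi(h):=S_{a_2}(h)-S_{a_1}(h)=\varphi_u
\]
is a Lipschitz map $D\to X_0$.

Suppose that $h\in D$ is regular for both nonlinearities, and let $q_j=\p_ta_j(x,S_{a_j}(h))$. By Lemma \ref{lem_regular}(i), the derivative of $\Phi$ at $h$ in any direction $k\in V_0$ is $R_{q_2}k-R_{q_1}k$. This lies in $X_0$ because $X_0$ is closed. As $R_{q_j}(V_0)=V_{q_j}$, we get $\gamma(V_{q_1})=\gamma(V_{q_2})$. Lemma \ref{lem_calderon} gives $q_1=q_2$, so all directional derivatives of $\Phi$ vanish at $h$.

By Lemma \ref{lem_regular}(ii), this applies at almost every point of every line segment in $D$. Since $\Phi$ is Lipschitz, it is constant on each segment, and hence on $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_constant}]
Observe first that
\begin{equation}\label{eq_closed}
u_j\to u\text{ in }U,\quad\sup_j\norm{\varphi_{u_j}}_X<\infty\quad\implies\quad\varphi_{u_j}\rightharpoonup\varphi_u\text{ in }X.
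\end{equation}
Indeed, if $\varphi\in X_0$ is the weak limit of a subsequence, then $u+\varphi\in\cM_{a_2}$, and so $\varphi=\varphi_u$. In particular, the sets $\{u\in U:\norm{\varphi_u}_X\leq N\}$ are closed in $U$.

Let $\Sigma$ be the set of points of $U$ near which $\varphi_u$ is not bounded, and suppose that $\Sigma\neq\emptyset$. The set $\Sigma$ is closed in $U$, and $U$ is open in the complete space $\cM_{a_1}$, so the Baire category theorem holds in $\Sigma$. Hence there are $w\in\Sigma$, a number $N$ and a path connected open neighborhood $U'\subseteq U$ of $w$ such that $\norm{\varphi_u}_X\leq N$ for $u\in\Sigma\cap U'$.

Let $u\in U'\setminus\Sigma$. Follow a path in $U'$ from $u$ to $w$, and let $u_*$ be its first point in $\Sigma$. By Lemma \ref{lem_bounded} the gauge equals $\varphi_u$ along the path before $u_*$. Then \eqref{eq_closed} gives $\varphi_u=\varphi_{u_*}$, and so $\norm{\varphi_u}_X\leq N$. The bound therefore holds in all of $U'$, which contradicts $w\in\Sigma$.

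Thus $\Sigma$ is empty. By Lemma \ref{lem_bounded}, $\varphi_u$ is locally constant on the connected set $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For $u\in\cM_{a_1}$ and $\varphi\in X_0$, subtracting the two equations gives
\begin{equation}\label{eq_equiv}
u+\varphi\in\cM_{a_2}\quad\Longleftrightarrow\quad a_1(x,u(x))=(T_\varphi a_2)(x,u(x))\text{ for a.e.\ }x.
\end{equation}

Assume that $\gamma(U)\subseteq C_{a_2}$. Let $\varphi$ be the gauge from Proposition \ref{prop_constant}, and put $b=a_1-T_\varphi a_2$. Let $(u_j)$ be dense in $U$. Join $u_1$ to each $u_j$ by a Lipschitz path $s\mapsto u_{j,s}$ in $U$, represented as in \eqref{eq_rep}. By \eqref{eq_equiv}, for $x$ outside one null set we have $b(x,u_{j,s}(x))=0$ for all $j$ and all rational $s$. By continuity this holds for all $s\in[0,1]$. For a.e.\ $x$ the values $u_{j,s}(x)$ form an interval containing every $u_j(x)$. Hence $b=0$ in $E(U)$.

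Conversely, let $a_1=T_\varphi a_2$ in $E(U)$. Proposition \ref{prop_reach}(i) and \eqref{eq_equiv} show that $u+\varphi\in\cM_{a_2}$ for all $u\in U$. Thus $\gamma(U)\subseteq C_{a_2}$, and $\varphi=\varphi_u$ is unique. The openness of the components was noted after Proposition \ref{prop_map}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}]
Apply Theorem \ref{thm_main} to the component $U$ of $w$ in the set $\{u\in\cM_{a_1}:\norm{u-w}_X<\delta\}$. By Proposition \ref{prop_reach}, the function $\eps=\min\{1,t_U^+-w,w-t_U^-\}$ is positive a.e., and in case (A) it has a positive lower bound. If $w\in\cM_{a_2}$, then $\varphi=\varphi_w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_global}]
By Proposition \ref{prop_map}, $\cM_{a_1}$ is homeomorphic to $V_0$, so it is nonempty and connected. Apply Theorem \ref{thm_main} and Proposition \ref{prop_reach}(ii) with $U=\cM_{a_1}$.
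\end{proof}

\section{Reachable sets}\label{sec_reach}

It remains to prove the properties of $E(U)$ that were used above. The proof relies only on Sections \ref{sec_linear} and \ref{sec_map}.

\begin{Proposition}\label{prop_reach}
Let $a$ be admissible, let $U\subseteq\cM_a$ be connected and relatively open, and let $w\in U$.
\begin{enumerate}
\item[(i)] One has $t_U^-<w<t_U^+$ a.e.
\item[(ii)] If $L_a(x,M)\leq m(x)$ for all $M$ with $m\in L^r(\Om)$, and if $U=\cM_a$, then $t_U^\pm=\pm\infty$ a.e.
\item[(iii)] In case (A) there is a constant $\eps>0$ with $t_U^-+\eps\leq w\leq t_U^+-\eps$ on $\ol\Om$. The set $E(U)$ is open and equals $\{(x,u(x)):x\in\Om,\ u\in U\}$.
\end{enumerate}
\end{Proposition}

For (iii) we need \cite[Proposition 6.1]{JNS2} also at boundary points, and we include a short proof.

\begin{Lemma}\label{lem_point}
In case (A), for any $q\in L^r(\Om)$ and $x_0\in\ol\Om$ there is $v\in V_q$ with $v(x_0)>0$.
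\end{Lemma}
\begin{proof}
The operator $\Delta+q:X\to L^r(\Om)$ is surjective, since $R_qG$ is a right inverse for large $\tau$. Suppose that every function in its kernel vanishes at $x_0$. Then there is $\psi\in L^{r'}(\Om)$ with $v(x_0)=\int_\Om\psi(\Delta+q)v\,dx$ for all $v\in X$. Extending $\psi$ and $q$ by zero, we obtain
\[
\Delta\psi+q\psi=\delta_{x_0}\quad\text{in }\mR^n.
\]
As $q\psi\in L^1$, we have $\psi\in L^\rho$ whenever $1-2/n<1/\rho\leq1$, and in particular for some $\rho>r'$. Away from $x_0$, each application of interior regularity and Sobolev embedding lowers $1/\rho$ by any amount less than $2/n-1/r$, until $\psi$ is locally bounded. Hence $\psi\in W^{2,r}_{\mathrm{loc}}(\mR^n\setminus\{x_0\})$. Since $\psi$ vanishes outside $\ol\Om$, Lemma \ref{lem_zero} gives $\psi=0$, which contradicts the equation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_reach}]
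We prove (i) and (ii) together. For (i) let $N=0$, $R=\norm w_X+1$ and $\cQ=\cQ_{a,R}$. For (ii) let $N\geq0$ be arbitrary, $R=\infty$ and $\cQ=\{q:|q|\leq m\}$. Suppose that $A=\{t_U^+\leq w+N\}$ has positive measure. The measure of $A\cap\{\cos(\tau x_2)\geq1/2\}$ tends to $|A|/3$ as $\tau\to\infty$. By \eqref{eq_cgo} we can therefore fix $\tau\geq\tau_0$ such that, for every $q\in\cQ$,
\[
R_qk_\tau\geq c_\tau:=\tfrac14\inf_\Om e^{\tau x_1}\quad\text{on a subset of $A$ of positive measure.}
\]
Let $u=S_a(F_a(w)+\lambda k_\tau)$. In (i) we take $\lambda>0$ so small that $u$ is defined and lies in $U$, and in (ii) we take $\lambda>N/c_\tau$. By \eqref{eq_difference} we have $u-w=\lambda R_qk_\tau$ with $q=q_{u,w}\in\cQ$. Thus $u>w+N\geq t_U^+$ on a set of positive measure, which is impossible. Negative values of $\lambda$ give the statements for $t_U^-$.

For (iii), fix $x_0\in\ol\Om$ and let $\cQ=\{q:|q|\leq L_a(x,\norm w_{L^\infty}+1)\}$. This set is convex, and it is compact and metrizable in the weak topology of $L^r(\Om)$. Fix $\tau$ as in Proposition \ref{prop_linear}. For each $k\in V_0$, the map $q\mapsto R_qk$ is continuous from $\cQ$ to $C(\ol\Om)$. To see this, let $q_j\rightharpoonup q$. Every subsequence of $(R_{q_j}k)$ has a further subsequence that converges weakly in $X$ and uniformly. Its limit $v$ satisfies $v+G(qv)=k$, so $v=R_qk$.

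By Lemma \ref{lem_point}, for each $q\in\cQ$ there is $k\in V_0$ with $(R_qk)(x_0)>0$, and the same $k$ works in a neighborhood of $q$. A finite partition of unity on $\cQ$ thus gives functions
\[
v_q=\sum_i\theta_i(q)R_qk_i\in V_q,\qquad v_q(x_0)>0,
\]
which are bounded in $X$ and depend continuously on $q$ in $C(\ol\Om)$. For small $\lambda\neq0$ define
\[
\Theta:\cQ\to\cQ,\qquad\Theta(q)=\frac{a(x,w+\lambda v_q)-a(x,w)}{\lambda v_q}.
\]
Here $v_q\neq0$ a.e.\ by Lemma \ref{lem_zero}, so $\Theta$ is continuous by dominated convergence. The Schauder--Tychonoff theorem gives $q$ with $\Theta(q)=q$. Then $w+\lambda v_q$ solves \eqref{eq_main}, and it belongs to $U$ if $|\lambda|$ is small enough.

Since $t_U^+(x_0)$ and $t_U^-(x_0)$ are the supremum and infimum of $\{u(x_0):u\in U\}$, the two signs of $\lambda$ give $t_U^-(x_0)<w(x_0)<t_U^+(x_0)$. The functions $t_U^+-w$ and $w-t_U^-$ are lower semicontinuous on $\ol\Om$, so they have a positive lower bound and $E(U)$ is open. Finally, $\{u(x_0):u\in U\}$ is an interval because $U$ is connected, and it contains neither endpoint because $w\in U$ was arbitrary.
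\end{proof}

\section{Counterexamples}\label{sec_counter}

Write $B_\rho=B(0,\rho)\subseteq\mR^n$. After a translation and a dilation we may assume that $\ol B_7\subseteq\Om$. We fix $\chi\in C_c^\infty(\Om\setminus\ol B_2)$ and $\chi_0\in C_c^\infty(B_1)$ with values in $[0,1]$, such that $\chi=1$ for $3\leq|x|\leq7$ and $\chi_0\not\equiv0$. The functions
\[
g_0(t)=t(3+\log^2|t|)^{3/2},\qquad g_1(t)=t\log^3(e+t^2),
\]
with $g_0(0)=0$, are odd and increasing. The second is smooth, and the first is locally H\"older continuous of every order $\alpha<1$. The following lemma combines the barriers of Keller and Osserman \cite{Keller,Osserman} with the dead core phenomenon, see \cite{Vazquez}. Bounds of Keller--Osserman type were used in \cite{FKO} to restrict the reachable set.

\begin{Lemma}\label{lem_barrier}
Let $u\in W^{2,r}(\Om)$, $r>n/2$, satisfy $\Delta u=\Lambda g_j(u)$ for $3<|x|<7$. If $j=0$ and $\Lambda\geq\Lambda_0(n)$, then $u=0$ for $4\leq|x|\leq6$. If $j=1$, $c>0$ and $\Lambda\geq\Lambda_1(n,c)$, then $|u|\leq c$ for $4\leq|x|\leq6$.
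\end{Lemma}
\begin{proof}
Let $d$ be the distance from $|x|$ to $[4,6]$, and let $\phi=(1-d)^{-2}-d^{-2}$. Put $b=e^\phi$ for $0<d<1$ and $b=0$ for $d=0$. Then $b$ is smooth in the annulus $3<|x|<7$ and tends to $\infty$ at its boundary. Since
\[
|\nabla\phi|^2+|\Delta\phi|\leq C(d^{-6}+(1-d)^{-6})\leq C'(3+\phi^2)^{3/2},
\]
we have $\Delta b\leq\Lambda_0g_0(b)$ with $\Lambda_0=C'$. If $j=0$, then $u-b$ is subharmonic in the open set $\{u>b\}$. This set is relatively compact in the annulus and $u-b$ vanishes on its boundary, so it is empty. The same applies to $-u$, and thus $|u|\leq b$. If $j=1$, we use $g_0(t)\leq C_cg_1(t+c)$ for $t\geq0$ and repeat the argument with $b+c$ in place of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_counter}]
Let $z$ solve $-\Delta z=\chi_0$ in $B_2$ with $z=0$ on $\p B_2$, and choose $K$ with $Kz\geq2$ on $B_1$. Take $f\in C^\infty(\mR)$ with $0\leq f\leq K$, such that $f(t)=0$ for $t\leq1$ and $f(t)=K$ for $t\geq2$. By Harnack's inequality \cite[Section 8.8]{GT} there is $c\in(0,1/10]$ such that
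\begin{equation}\label{eq_harnack}
v\geq0,\quad|q|\leq K+1,\quad\Delta v+qv=0\text{ in }B_2\quad\implies\quad\inf_{B_1}v\geq10c\sup_{B_1}v.
\end{equation}
With $\Lambda=\Lambda_1(n,c)$, we define
\[
a_1(x,t)=\chi_0(x)f(t)-\Lambda\chi(x)g_1(t).
\]

Call a function $u$ \emph{small} if $u\leq2c$ on $B_1$, and \emph{large} if $u\geq9c$ on $B_1$. Let $\beta(x,t)$ be any smooth function with $|\beta|\leq c/25$ that vanishes unless $x\in B_1$ and $t\geq c$. We claim that every $u\in\cM_{a_1+\beta}$ is small or large.

By Lemma \ref{lem_barrier} we have $|u|\leq c$ on $\p B_5$. Since $\Delta u\leq0$ on $\{u<0\}$, it follows that $u\geq-c$ in $B_5$. If $u\leq1$ on $B_1$, then $\Delta u\geq-c/25$ on $\{u>0\}$, and the maximum principle gives
\[
u\leq c+\frac c{25}\cdot\frac{25-|x|^2}{2n}\leq2c\quad\text{in }B_5.
\]
Otherwise $v=u+c\geq0$ has $\sup_{B_1}v>1$. It solves $\Delta v+qv=0$ in $B_2$, where $q=(\chi_0f(u)+\beta(x,u))/v$ on $\{u\geq c\}$ and $q=0$ elsewhere. Since $|q|\leq K+1$, \eqref{eq_harnack} gives $u\geq9c$ on $B_1$. This proves the claim.

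The zero function is a small solution for $a_1$. To find a large one, let $u_*\geq0$ solve
\[
\Delta u_*+K\chi_0-\Lambda\chi g_1(u_*)=0\text{ in }\Om,\qquad u_*|_{\p\Om}=0.
\]
Such a solution exists because $0$ is a subsolution and the solution for $\Lambda=0$ is a supersolution. The function $u_*-Kz$ is harmonic in $B_2$ and nonnegative on $\p B_2$. Thus $u_*\geq2$ and $f(u_*)=K$ on $B_1$, so $u_*$ is a large element of $\cM_{a_1}$.

We now apply a gauge to the large solutions only. Let $\theta\in C^\infty(\mR)$ vanish for $t\leq2c$ and equal $1$ for $t\geq8c$. For a nonzero $\psi\in C_c^\infty(B_1)$, put $a_2=a_1+\beta$ with
\[
\beta=\theta(t)(T_{-\psi}a_1-a_1)=\theta(t)\big(-\Delta\psi+\chi_0(f(t-\psi)-f(t))\big).
\]
We take $\psi$ so small in $C^2$ that $|\psi|\leq c$ and $|\beta|\leq c/25$. Both $a_1$ and $a_2$ are smooth, vanish at $t=0$ and have the stated growth, and the claim applies to both.

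The two equations have the same small solutions. If $u\geq8c$ on $B_1$, then $a_2(x,u)=(T_{-\psi}a_1)(x,u)$ in $\Om$. Hence a large $u\in\cM_{a_1}$ gives $u+\psi\in\cM_{a_2}$, and a large $u\in\cM_{a_2}$ gives $u-\psi\in\cM_{a_1}$. As there are no other solutions, $C_{a_1}=C_{a_2}$.

Suppose that $a_1=T_\varphi a_2$ in $E_{a_1}$ with $\varphi\in X_0$. By \eqref{eq_equiv}, $\varphi$ and $u_*+\varphi$ belong to $\cM_{a_2}$. So do $0$ and $u_*+\psi$. The injectivity of $\gamma$ on $\cM_{a_2}$ then gives both $\varphi=0$ and $\varphi=\psi$, a contradiction.

Finally, if $\psi$ is small enough, the graph of $u_*+\psi$ lies in $E_{a_1}\cap E_{a_2}$, and this set is open, by Proposition \ref{prop_reach}(iii). The injectivity of $\gamma$ shows that $u_*+\psi\notin\cM_{a_1}$. Thus $a_1\neq a_2$ at some point of this graph, and hence in a neighborhood of that point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
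(a) Let $a_1=-\Lambda_0\chi(x)g_0(t)$ and $a_2=a_1+\chi_0(x)t$. By Lemma \ref{lem_barrier}, a solution of either equation vanishes for $4\leq|x|\leq6$. Replacing it by $0$ in $B_5$ gives a solution of both equations with the same Cauchy data, so $C_{a_1}=C_{a_2}$. At points where $\chi_0(x)>0$, the function $a_1$ is constant in $t$, whereas $T_\varphi a_2$ is strictly increasing in $t$ for every $\varphi$.

(b) Let $P(x)=n^2|x|^{-2}$ if $n\geq3$, and $P(x)=(|x|\log|x|)^{-2}$ if $n=2$. Then $P\in L^r(B_{1/2})$, and Hardy's inequality gives $\int_{B_{1/2}}Pu^2\,dx\leq C\norm u_{H^1(B_1)}^2$. With $s=\log(1/|x|)$, the radial solutions of $\Delta u+Pu=0$ in a punctured ball are the multiples of
\[
|x|^{1-n/2}\cos(\kappa s+\vartheta)\quad(n\geq3),\qquad s^{1/2}\cos(\kappa\log s+\vartheta)\quad(n=2),
\]
where $\kappa=\kappa(n)>0$ and $\vartheta\in\mR$. Among these, only zero belongs to $H^1$ near the origin.

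Choose distinct points $x_j$ with $1<|x_j|<2$ whose set of limit points is $\p B_1$. Let $d_j\in(0,1)$ be the distance from $x_j$ to the compact set $K_j=\ol B_1\cup\{x_i:i\neq j\}$. Let $\Gamma$ be the radial fundamental solution of $\Delta$, and let $M_j=1+\max\{|\Gamma(x)|:d_j/2\leq|x|\leq5\}$. Put $P_j=P(\,\cdot-x_j)1_{B(x_j,\rho_j)}$, where $\rho_j<d_j/2$ is so small that
\[
\norm{P_j}_{L^r}\leq2^{-j},\qquad M_j\norm{P_j}_{L^1}^{1/2}\leq2^{-j}.
\]
The balls $B(x_j,\rho_j)$ are disjoint from each other and from $\ol B_1$. We define $q_1=\sum_jP_j$ and $q_2=q_1-\chi_0$. For $u\in H^1(\Om)$, the Cauchy--Schwarz and Hardy inequalities give $M_j\norm{P_ju}_{L^1}\leq C2^{-j}\norm u_{H^1}$. So both equations make sense in distributions.

Let $u\in H^1(\Om)$ solve one of them, and put $u_j=-\Gamma*(P_ju)$. The series $\sum u_j$ converges in $L^1(\Om)$, and $h=u-\sum u_j$ satisfies $\Delta h=0$ or $\Delta h=\chi_0u$. Since $u$ is smooth in $B_1$, the function $h$ is smooth in $\Om$. Each $u_j$ is continuous on $K_j$ and bounded there by $C2^{-j}$.

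In $B(x_j,\rho_j)$ the spherical mean of $u$ around $x_j$ is a radial $H^1$ solution, so it vanishes. Hence the spherical means of $P_ju$, and therefore those of $u_j$, around $x_j$ vanish too. The mean value property of the harmonic functions $h$ and $u_i$, $i\neq j$, in this ball now gives
\[
h(x_j)+\sum_{i\neq j}u_i(x_j)=0.
\]
Letting $x_j$ tend to any point of $\p B_1$ and using dominated convergence, we get $h+\sum u_i=0$ on $\p B_1$. This function is continuous on $\ol B_1$ and equals $u$ in $B_1$, so $u=0$ in $B_1$ by the maximum principle. Therefore $u$ solves both equations.

(c) Fix $\rho>\sup_\Om|x|$, and let $\ell=\log(\rho/|x|)$ and $g=1/\ell$. Then $g\in W^{2,n/2}(\Om)$ solves $\Delta g=Pg$, where now
\[
0\leq P=\frac{n-2}{|x|^2\ell}+\frac2{|x|^2\ell^2}\in L^{n/2}(\Om).
\]
The nonlinearities $a_1=-P(x)t$ and $a_2=a_1+1_{B_1}(x)(|t|-g(x))_+$ are admissible, and $w=0$ solves both equations. Let $u\in\cM_{a_1}$ with $\norm u_X\leq\delta$. For small $\delta$, interior estimates away from the origin give $|u|\leq g$ on $\p B_1$. The weak maximum principle then gives $|u|\leq g$ in $B_1$, so $u\in\cM_{a_2}$. Thus $C_{a_1}^{0,\delta}\subseteq C_{a_2}$. By \eqref{eq_equiv} the only possible gauge is $\varphi=0$. But $a_1\neq a_2$ for $x\in B_1$ and $|t|>g(x)$, and $g(x)\to0$ as $x\to0$.
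\end{proof}

\begin{Remark}\label{rem_bounded}
For $n\geq3$ one can repeat the proof of (b) with $P=(n-2)/(|x|^2s)$, which belongs to $L^{n/2}(B_{1/2})$. The radial solutions are then spanned by $s$ and a solution comparable to $|x|^{2-n}/s$ near the origin, so only zero is bounded. This gives two different potentials in $L^{n/2}(\Om)$ with the same bounded $H^1$ solutions. Unbounded solutions are therefore indispensable in case (B).
\end{Remark}

\end{document}
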